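\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\def\Z{{\mathbb Z}}
\def\qed{{\hfill $\diamondsuit$}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}

{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{notation}[proposition]{Notation}
}

\title{The variance of the amount of sand in the
2-dimensional Abelian sandpile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
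Let $X_n$ be the number of grains in a uniformly random recurrent
sandpile on the $n\times n$ square. Kassel and Wilson observed that
the variance of $X_n$ appears to grow as $0.14386408549334\ldots\cdot n^2$
and asked whether this constant has a closed form. We prove that
$\Var X_n/n^2$ converges to
$$
\frac1{3\pi}-\frac16-\frac{3\log^2(2+\sqrt3)}{4\pi^2}
+\frac6{\pi^3}\,\im\Bigl[\Li_3(1+e^{i\pi/6})-\Li_3(1-e^{i\pi/6})\Bigr].
$$

The proof starts from an exact count of spanning forests with three
trees, which expresses the limit as a quartic lattice sum in the potential
kernel of $\Z^2$. We evaluate this sum by comparing it with its analog
on the dual lattice.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider the square $\{1,\dots,n\}^2\subset\Z^2$ with $0$, $1$, $2$ or $3$
grains of sand on each vertex. Drop a grain on a random vertex. As long
as some vertex carries at least four grains, let it pass one grain to each of
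its four neighbors; the grains that leave the square are lost. This Markov
chain is the {\em Abelian sandpile}. Its stationary law is uniform on
the recurrent configurations~\cite{Dhar}. Denote by $X_n$ the total
number of grains under this law.

The mean of $X_n$ is asymptotic to $\frac{17}8n^2$. This value was noticed
numerically by Grassberger and proved, after a long effort,
in~\cite{PPR,KenWil}. Kassel and Wilson~\cite{KasWil} then gave an elementary
derivation. In Section~8 of their paper they report that the
variance of $X_n$ appears to be
$$
(0.14386408549334\ldots+o(1))\,n^2
$$
and ask for a closed-form expression of the constant. Our goal is to
answer this question.

Here and below, $\Li_k(z)=\sum_{j\ge1}z^j/j^k$ is the polylogarithm,
continued analytically to ${\mathbb C}\setminus[1,\infty)$.

\begin{theorem}\label{Thm:main}
The limit $\sigma^2=\lim_{n\to\infty}\Var X_n/n^2$ exists and is given by
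\begin{align*}
\sigma^2&=\frac1{3\pi}-\frac1{16}+\frac3{\pi^3}
\int_0^\infty\frac{\theta}{\sinh\theta}\,
\arctan\frac1{2\sinh\theta}\;d\theta\\[4pt]
&=\frac1{3\pi}-\frac16-\frac{3\log^2(2+\sqrt3)}{4\pi^2}
+\frac6{\pi^3}\,\im\Bigl[\Li_3(1+e^{i\pi/6})-\Li_3(1-e^{i\pi/6})\Bigr].
\end{align*}
\end{theorem}

The imaginary part in the last line is approximately $1.73751106900$.
This gives $\sigma^2\approx0.14386408549$, in agreement with~\cite{KasWil}.
Kassel and Wilson also ask whether $X_n$ is asymptotically Gaussian;
that question is not treated here.

\paragraph{SECTION~\ref{Sec:forests}}
proves that the limit exists and expresses it as a sum over~$\Z^2$.

\begin{definition}
Let $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. The {\em potential kernel} is
\begin{equation}\label{Eq:a}
a(x)=\int_{[-\pi,\pi]^2}
\frac{1-e^{i\ell\cdot x}}{4-2\cos\ell_1-2\cos\ell_2}\;\frac{d\ell}{(2\pi)^2},
\qquad x\in\Z^2 .
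\end{equation}
It satisfies $\Delta a=\delta_0$, vanishes at the origin, and equals $1/4$
at the four neighbors of the origin. The {\em increments at a vertex} $x$
are the numbers $c_1,c_2,c_3,c_4$ equal to $a(y)-a(x)$, where $y$ is,
respectively, the eastern, northern, western and southern neighbor of~$x$.
\end{definition}

\begin{theorem}\label{Thm:sum}
For some constant $C$ we have $\Var X_n=\sigma^2n^2+O(n^{7/4}\log^Cn)$, where
$$
\sigma^2=\frac9{64}+\sum_{x\in\Z^2\setminus\{0\}}(c_1c_3+c_2c_4)^2 .
$$
\end{theorem}

The difficulty is that the exact formula for the variance involves the
Green function of the square, which diverges logarithmically. We show that
the divergent terms cancel, because a certain flow built from $a$ has no
sources.

\paragraph{SECTION~\ref{Sec:squares}}
computes the Fourier transforms of two quadratic forms in the increments,
both at the vertices and at the faces of $\Z^2$. All four transforms are
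elementary functions. An identity of degree~4 then relates the sums over
vertices to the sums over faces.

\paragraph{SECTION~\ref{Sec:closed}}
evaluates the resulting integrals and proves Theorem~\ref{Thm:main}.
At the end we compare the result with the perturbation theory of the
lattice sigma model, one of whose constants is evaluated on the way.

\paragraph{Notation.} The following symbols keep their meaning in all
sections.

\bigskip

\noindent
\begin{tabular}{lp{26em}}
$n$, $m$ & The side of the sandpile, and $m=n+1$.\\
$H$, $s$ & A finite connected graph and its root. From
Section~\ref{Ssec:green} on, the $m\times m$ grid and its corner.\\
$F_k$ & The number of spanning forests of $H$ with $k$ trees.\\
$\kappa$ & The quantity $2F_3/F_1-(F_2/F_1)^2$.\\
$G$, $h$ & The Green function of $H$ and its diagonal $h(x)=G(x,x)$.\\
$\nabla_e$ & The difference along an oriented edge $e$.\\
$a$, $b$ & The potential kernel, and $b=a-1/4$.\\
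$\Gamma$, $P$ & Two quadratic forms in the increments at a vertex.\\
$\Gamma^*$, $P^*$ & The same forms in the increments around a face.\\
$\langle\,\cdot\,\rangle$ & The average over $(\alpha,\beta)\in(0,\pi/2)^2$.
\end{tabular}

\section{Forests with three trees}
\label{Sec:forests}

Merge all vertices outside the $n\times n$ square into one sink. We obtain
a plane multigraph whose dual $H$ is the $m\times m$ grid, $m=n+1$. By Merino's
theorem~\cite{Merino}, the polynomial that enumerates recurrent sandpiles by
the number of grains is, up to a power of $y$, the specialization $T(1,y)$
of the Tutte polynomial. By planar duality, it is therefore a power of $y$
times $\sum_{k\ge0}F_{k+1}(y-1)^k$. Differentiating twice at $y=1$, we get
\begin{equation}\label{Eq:var}
\Var X_n=\frac{F_2}{F_1}+\kappa,\qquad
\kappa=\frac{2F_3}{F_1}-\Bigl(\frac{F_2}{F_1}\Bigr)^2 .
\end{equation}
This is Equation~(15) of~\cite{KasWil}. In this section we find the
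asymptotic of~$\kappa$.

\subsection{How to count forests on a finite graph}

Let $H$ be any finite connected simple graph with a root $s$. Its
{\em Green function} $G(x,y)$ is the inverse of the positive Laplacian with
the row and the column of $s$ removed. We set $G(x,y)=0$ if $x=s$ or $y=s$.
Kassel and Wilson (\cite{KasWil}, Section~2) proved that
\begin{equation}\label{Eq:F2}
\frac{F_2}{F_1}=\sum_{\text{edges }uv}
\Bigl[\bigl(h(u)-h(v)\bigr)^2+
\bigl(h(u)-G(u,v)\bigr)\bigl(h(v)-G(u,v)\bigr)\Bigr].
\end{equation}
We need a counterpart of this formula for $\kappa$.

\begin{notation}
Orient the edges arbitrarily. For $e=(u,v)$ put
$\nabla_eg=g(v)-g(u)$ and $G_e=G(u,v)$. On functions of two vertices,
$\nabla_e$ acts on the first variable and $\nabla_f$ on the second one.
For $e=(u,v)$ and $f=(x,y)$ put
$$
Y_{ef}=\nabla_e\nabla_fG,\qquad
J_{ef}=G(u,x)G(v,y)-G(u,y)G(v,x).
$$
The square $G^2$ is taken pointwise.
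\end{notation}

\begin{proposition}\label{Prop:exact}
We have
\begin{align*}
\kappa={}&\sum_{e,f}\bigl(J_{ef}^2-G_eG_fY_{ef}^2\bigr)\\
&+2\sum_{e,f}G_e\,\nabla_fh\;\nabla_f\bigl[(\nabla_eG)^2\bigr]
-\sum_{e,f}\nabla_eh\,\nabla_fh\;\nabla_e\nabla_f(G^2),
\end{align*}
the sums being over all ordered pairs of edges.
\end{proposition}

\paragraph{Proof.}
We start with the formula of Liu and Chow~\cite{LiuChow}, following
Myrvold's argument~\cite{Myrvold}. For a list $S$ of vertices, denote by
$G[S]$ the corresponding principal submatrix of $G$. By the matrix-tree theorem
and Jacobi's identity, $F_1\det G[S]$ counts the spanning forests in which
every tree contains exactly one member of the list $(S,s)$. Both numbers
vanish if this list has a repetition.

Call a {\em cell} either a vertex, with sign $\varepsilon=+1$, or an edge, with
sign $\varepsilon=-1$, and identify a cell with the list of its vertices.
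The signs of the cells of a tree add up to~$1$. Take a forest with $k+1$
trees, order the trees not containing $s$, choose a cell in each of them,
and erase the chosen edges. The forest can be recovered from the result and
the chosen cells, so
$$
\frac{k!\,F_{k+1}}{F_1}=\sum_{C_1,\dots,C_k}
\varepsilon(C_1)\cdots\varepsilon(C_k)\det G[C_1,\dots,C_k].
$$

If $A$ and $D$ are square matrices of sizes $1$ or $2$, then the Schur
complement formula gives
$$
\det\begin{pmatrix}A&B\\B^t&D\end{pmatrix}
=\det A\det D-\tr\bigl(\adj A\cdot B\cdot\adj D\cdot B^t\bigr)+(\det B)^2,
$$
where the last term is present only when both sizes equal~$2$. Apply this
to $G[C_1,C_2]$ and sum over the cells. We obtain
$$
\kappa=\sum_{e,f}J_{ef}^2-\tr(MGMG),\qquad
M=\sum_C\varepsilon(C)\adj G[C],
$$
where each adjugate is completed by zeroes to a matrix indexed by all vertices.

The quadratic form of $M$ on a function $g$ is
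$$
\sum_ug(u)^2-\sum_eG_e(\nabla_eg)^2
-\sum_ug(u)^2\sum_{v\sim u}\bigl(h(v)-G(u,v)\bigr).
$$
For $u\ne s$ we have $\sum_{v\sim u}(h(u)-G(u,v))=1$. Hence, apart from the
entry $(s,s)$, we have $M=M_2-M_1$, where $M_1$ has the quadratic form
$\sum_eG_e(\nabla_eg)^2$ and $M_2$ is the diagonal matrix with quadratic form
$$
\sum_ug(u)^2\sum_{v\sim u}\bigl(h(u)-h(v)\bigr)=\sum_e\nabla_eh\,\nabla_e(g^2).
$$
The entry $(s,s)$ is irrelevant, since $G$ vanishes on the row and column
of~$s$. The traces $\tr(M_1GM_1G)$, $\tr(M_1GM_2G)$, $\tr(M_2GM_2G)$ are the
sums over $e,f$ of
$$
G_eG_fY_{ef}^2,\qquad
G_e\,\nabla_fh\,\nabla_f[(\nabla_eG)^2],\qquad
\nabla_eh\,\nabla_fh\,\nabla_e\nabla_f(G^2),
$$
respectively. \qed

\begin{example}
For a triangle, $F_1=F_2=3$ and $F_3=1$, so $\kappa=-1/3$. The three terms
of the proposition are $5/81$, $8/81$ and $-40/81$.
\end{example}

\subsection{The Green function of the grid}
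\label{Ssec:green}

From now on $H=\{1,\dots,m\}^2$ and $s=(1,1)$. We use two standard
facts (\cite{LawLim}, Theorems~4.4.4 and~6.3.8). First,
$$
a(x)=\frac1{2\pi}\log|x|+{\rm const}+O(|x|^{-2}).
$$
In particular, the differences of $a$ of order $i=1,2$ are $O((1+|x|)^{-i})$.
Second, if a function is discrete harmonic and bounded by $1$ in a disc of
radius $R$, then its differences of order $i=1,2$ at the center are $O(R^{-i})$.

\begin{notation}
We write $A\lesssim B$ if $|A|\le C(\log m)^CB$ for an absolute constant~$C$.
For two vertices or edges $e,f$, denote by $r_{ef}$ the distance between them
plus~$1$. Denote by $d_e\ge1$ the distance from $e$ to $\Z^2\setminus H$.
An edge with $d_e\ge m^{3/4}$ is called a {\em bulk edge}.
\end{notation}

\begin{proposition}\label{Prop:green}
We have
\begin{equation}\label{Eq:bounds}
G\lesssim1,\qquad
\nabla_eG(\cdot,y)\lesssim\frac1{r_{ey}}+\frac1{r_{es}},\qquad
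Y_{ef}\lesssim\frac1{r_{ef}^2},\qquad
\nabla_eh\lesssim\frac1{d_e}.
\end{equation}
If $u$ is an end of a bulk edge and $x,y$ are within distance $2m^{1/8}$ of $u$,
then
\begin{equation}\label{Eq:local}
G(x,y)-h(u)+a(x-y)\lesssim m^{-5/8}.
\end{equation}
\end{proposition}

\paragraph{Proof.}
Let $a_m$ be the function on the torus $(\Z/2m\Z)^2$ such that $a_m(0)=0$ and
$\Delta a_m=\delta_0-1/(4m^2)$. Its Fourier expansion gives
$a_m=O(\log m)$. The function $a_m(x)-a(x)+|x|^2/(16m^2)$ is harmonic for
$|x|_\infty<2m$ and is $O(\log m)$ there. So for $|x|_\infty\le3m/2$ the
differences of $a_m-a$ of order $i=1,2$ are $\lesssim m^{-i}$. Consequently,
those of $a_m$ are everywhere $\lesssim(1+\|x\|)^{-i}$, where $\|x\|$ is the
distance to $0$ on the torus.

For $x,y\in H$ put $N(x,y)=\sum_{y'}a_m(x-y')$. Here $y'$ runs over the orbit
of $y$ under the reflections $y_1\mapsto1-y_1$ and $y_2\mapsto1-y_2$, which
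consists of four points. The function $N$ is symmetric, and the defining sum
is invariant under the same reflections of~$x$. Therefore its Laplacian in
$x$, taken in the graph $H$, equals $\delta_y-1/m^2$. It follows that
$$
G(x,y)=N(x,s)+N(s,y)-N(x,y)-N(s,s).
$$
We have $\|x-y'\|\ge|x-y|$ for all four points $y'$. If $y'\ne y$, then
$\|x-y'\|$ is also at least the distance from $x$ to $\Z^2\setminus H$. Finally,
$r_{es}\ge d_e$. This gives~\eqref{Eq:bounds}.

In the range of~\eqref{Eq:local}, the function $G(x,y)+a(x-y)$ is, up to
signs and a constant, the sum of $(a_m-a)(x-y)$ and of values of $a_m$ at
points whose distance to $0$ is at least of order $m^{3/4}$. Its first
differences are therefore $\lesssim m^{-3/4}$. At $x=y=u$ it equals $h(u)$.
\qed

\subsection{Proof of Theorem~\ref{Thm:sum}}

Put $b=a-1/4$. For oriented edges $e=(u,v)$ and $f=(x,y)$ of $\Z^2$ define
$$
j_{ef}=b(x-u)\,b(y-v)-b(y-u)\,b(x-v),\qquad
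y_{ef}=\nabla_f\bigl[a(\cdot-u)-a(\cdot-v)\bigr].
$$
Subtracting one row of this determinant from the other, and then one
column from the other, we see that $j_{ef}=O(r_{ef}^{-2}\log2r_{ef})$. Also,
$y_{ef}=O(r_{ef}^{-2})$. Let ${\bf e}_1,{\bf e}_2$ be the standard basis and put
$$
W=\sum_{e=(0,{\bf e}_1),\,(0,{\bf e}_2)}\ \sum_f j_{ef}^2 .
$$
In sums over $f$, each edge of $\Z^2$ is taken with one orientation.

\begin{proposition}\label{Prop:flow}
For every $e$, the flow $f\mapsto j_{ef}$ has zero divergence, and
$\sum_fj_{ef}\,y_{ef}=0$. Moreover,
$$
W=\frac1{64}+\sum_{x\ne0}(c_1c_3+c_2c_4)^2 .
$$
\end{proposition}

\paragraph{Proof.}
The divergence at $x$ is
$$
b(x-u)\,\Delta b(x-v)-\Delta b(x-u)\,b(x-v).
$$
It vanishes, because $\Delta b=\delta_0$ and $b(u-v)=b(v-u)=0$. Now
$f\mapsto y_{ef}$ is the gradient of a function that is $O(1/|x|)$. Summation
by parts over a square of radius $R$ leaves only a boundary term
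$O(R^{-2}\log R)$, so $\sum_fj_{ef}y_{ef}=0$.

For $\mu,\nu\in\{1,2\}$, write $j_{\mu\nu}(x)$ for $j_{ef}$ with
$e=(0,{\bf e}_\mu)$ and $f=(x,x+{\bf e}_\nu)$. These real functions are square
summable and satisfy $j_{\mu\nu}(x)=j_{\nu\mu}(-x)$. So their Fourier
transforms $\sum_xj_{\mu\nu}(x)e^{-ik\cdot x}$ form a Hermitian $2\times2$
matrix for almost every $k$. Since the divergence is zero, this matrix
annihilates the vector $(1-e^{-ik_1},1-e^{-ik_2})$. It thus has rank at
most~$1$, and the sum of the squared moduli of its entries is the square of its
trace. By Parseval's identity,
$$
W=\sum_x\bigl(j_{11}(x)+j_{22}(x)\bigr)^2 .
$$
Finally,
\begin{align*}
j_{11}(x)+j_{22}(x)&=2b(x)^2-(b(x)+c_1)(b(x)+c_3)-(b(x)+c_2)(b(x)+c_4)\\
&=-b(x)\,\delta_0(x)-(c_1c_3+c_2c_4).
\end{align*}
At the origin this equals $1/4-1/8=1/8$. \qed

\paragraph{Proof of Theorem~\ref{Thm:sum}.}
There are $m^2+O(m^{7/4})$ bulk edges in each of the two directions, and
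$O(m^{7/4})$ other edges. By Proposition~\ref{Prop:green}, every term
of~\eqref{Eq:F2} is $\lesssim1$, and the term of a bulk edge differs from
$1/16$ by $\lesssim m^{-5/8}$. Thus $F_2/F_1-m^2/8\lesssim m^{7/4}$.
In view of~\eqref{Eq:var} and Proposition~\ref{Prop:flow}, it remains to
show that
\begin{equation}\label{Eq:kappa}
\kappa-Wm^2\lesssim m^{7/4}.
\end{equation}

{\bf The last two sums of Proposition~\ref{Prop:exact}.}
Let $\bar G$ be the mean of the four values of $G$ on $e\times f$. Let $G'$ be
the mean of $\nabla_eG$ over the ends of $f$, and $G''$ the mean of $\nabla_fG$
over the ends of $e$. Then
$$
J_{ef}=\bar G\,Y_{ef}-G'G'',\qquad
\nabla_e\nabla_f(G^2)=2\bar G\,Y_{ef}+2G'G''.
$$
By~\eqref{Eq:bounds}, both expressions are $\lesssim r_{ef}^{-2}+\rho_{ef}$,
where
$$
\rho_{ef}=\frac1{r_{ef}r_{es}}+\frac1{r_{ef}r_{fs}}+\frac1{r_{es}r_{fs}},
\qquad\quad \sum_{e,f}\rho_{ef}^2\lesssim1 .
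$$
Also, $\nabla_f[(\nabla_eG)^2]=2G'Y_{ef}\lesssim r_{ef}^{-2}$. So the last two
sums are
$$
\lesssim\ \sum_{e,f}\frac1{d_f\,r_{ef}^2}+\sum_{e,f}\frac{\rho_{ef}}{d_ed_f}
\ \lesssim\ \sum_f\frac1{d_f}
+\Bigl(\sum_e\frac1{d_e^2}\Bigr)\Bigl(\sum_{e,f}\rho_{ef}^2\Bigr)^{1/2}
\ \lesssim\ m .
$$

{\bf The first sum.}
Its general term is $\lesssim r_{ef}^{-4}+\rho_{ef}^2$. At a cost
$\lesssim m^{7/4}$, we can therefore keep only the pairs in which $e=(u,v)$
is a bulk edge and $r_{ef}\le m^{1/8}$.

Fix such an $e$ and put $\gamma=h(u)-1/4\lesssim1$. By~\eqref{Eq:local}, we
may replace $G(x,y)$ by $\gamma-b(x-y)$. As there are $O(m^{1/4})$ edges $f$,
the error in the sum over $f$ is $\lesssim m^{-3/8}$. Under this replacement
$G_e$ and $G_f$ become $\gamma$, while $Y_{ef}$ becomes $y_{ef}$ and $J_{ef}$
becomes $j_{ef}+\gamma y_{ef}$. The general term becomes
$$
j_{ef}^2+2\gamma\,j_{ef}\,y_{ef}.
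$$
Extending the sum to all edges $f$ of $\Z^2$ gives a further error
$\lesssim m^{-1/4}$. After that, the coefficient of $\gamma$ vanishes by
Proposition~\ref{Prop:flow}. Summing over the bulk edges $e$, we
obtain~\eqref{Eq:kappa}. \qed

\section{Squares of the potential kernel}
\label{Sec:squares}

We are going to evaluate the sum of Theorem~\ref{Thm:sum} by Parseval's
identity. This requires the Fourier transforms of products of two increments.
In lattice field theory such transforms are known as one-loop integrals, and
explicit evaluations of integrals of this kind are used in the $1/N$
expansion of spin models, see~\cite{CamRos}. We derive the ones we need directly.

\begin{definition}
The {\em increments around a face} of $\Z^2$ are the differences
$c_1,\dots,c_4$ of $a$ along its four consecutive sides, oriented
counterclockwise. For a quadruple $(c_i)$, with indices modulo~$4$, put
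$$
\Gamma=\sum_ic_i^2,\qquad P=\frac12\sum_ic_i^2+\sum_ic_ic_{i+1}.
$$
We write $\Gamma(x)$, $P(x)$ for their values on the increments at a vertex
$x$. We write $\Gamma^*(z)$, $P^*(z)$ for their values on the increments
around the face with center~$z$.
\end{definition}

We have $\sum c_i=0$ at every face and at every vertex except the origin.
In these cases $P=-(c_1c_3+c_2c_4)$. At the origin all $c_i$ equal $1/4$, so
$\Gamma(0)=1/4$ and $P(0)=3/8$. Thus Theorem~\ref{Thm:sum} says that
\begin{equation}\label{Eq:sumP}
\sigma^2=\sum_{x\in\Z^2}P(x)^2 .
\end{equation}

\subsection{Four Fourier transforms}

For a square summable function $g$ on a translate of $\Z^2$, put
$\widehat g(k)=\sum_zg(z)e^{-ik\cdot z}$. Equalities between such transforms
are understood almost everywhere. We use the coordinates
$$
k=(2\alpha+2\beta,\ 2\alpha-2\beta),\qquad 0<\alpha,\beta<\pi/2 .
$$
This region and its image under $k_1\leftrightarrow k_2$ (that is, under
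$\beta\mapsto-\beta$) together form a fundamental domain for $2\pi\Z^2$. Hence
\begin{equation}\label{Eq:parseval}
\sum_z|g(z)|^2=\bigl\langle|\widehat g|^2\bigr\rangle
\end{equation}
whenever $g$ is invariant under the exchange of coordinates. This applies to
$\Gamma$, $P$, $\Gamma^*$ and $P^*$.

\begin{notation}
Define $\theta_1,\theta_2>0$ by
$$
\frac1{\sinh^2\theta_1}=\tan^2\alpha+\tan^2\beta,\qquad
\frac1{\sinh^2\theta_2}=\cot^2\alpha+\cot^2\beta,
$$
and put $\varphi_i=\theta_i\tanh\theta_i$, $\chi_i=\theta_i\coth\theta_i$.
\end{notation}

\begin{proposition}\label{Prop:fourier}
We have
$$
\widehat\Gamma=\frac{\varphi_1+\varphi_2}\pi,\quad
\widehat{\Gamma^*}=\frac{\varphi_1-\varphi_2}\pi,\quad
\widehat P=\frac{\chi_1+\chi_2}{2\pi},\quad
\widehat{P^*}=\frac{\chi_1-\chi_2}{2\pi}.
$$
\end{proposition}

\paragraph{Proof.}
Put $p=\cos\alpha\cos\beta$ and $q=\sin\alpha\sin\beta$. Then
$\tanh\theta_2=q/\sqrt{1-p^2}$. The substitution
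$(\alpha,\beta)\mapsto(\pi/2-\alpha,\pi/2-\beta)$ exchanges $\theta_1$
and~$\theta_2$.

{\bf The diagonals.}
Let $w_1=(\frac12,\frac12)$ and $w_2=(\frac12,-\frac12)$, so that
$k\cdot w_1=2\alpha$ and $k\cdot w_2=2\beta$. On the centers of the faces define
$$
D_i(z)=\bigl(a(z+w_i)-a(z-w_i)\bigr)^2 .
$$
By~\eqref{Eq:a}, the function $a(z+w_1)-a(z-w_1)$ is the inverse Fourier
transform of the integrable function
$$
\frac{-i\sin\omega}{2(1-\cos\omega\cos\psi)},\qquad
\ell=(\omega+\psi,\ \omega-\psi).
$$
So $\widehat{D_1}$ is the convolution of this function with itself. The
arguments of the two factors satisfy $\omega+\omega'=2\alpha$ and
$\psi+\psi'=2\beta$, and we average over $\psi$ modulo $2\pi$ and then over
$\omega$ modulo~$\pi$.

As a function of $\psi$, the ratio $|\sin\omega|/(1-\cos\omega\cos\psi)$ is the
Poisson kernel with parameter $\cos\omega/(1+|\sin\omega|)$. Under convolution
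the parameters of Poisson kernels multiply. Writing $\omega=\alpha+t$ and
$\omega'=\alpha-t$, we get
$$
\widehat{D_1}=-\frac1{4\pi}\int_{-\alpha}^{\pi-\alpha}
\sign(\sin\omega\sin\omega')\;\Omega\;dt,
$$
where
$$
\Omega=\frac{|\sin\omega|+|\sin\omega'|}
{1+|\sin\omega\sin\omega'|-\cos\omega\cos\omega'\cos2\beta}.
$$
For $|t|<\alpha$ both sines are positive, and
$$
\int_{-\alpha}^\alpha\Omega\,dt
=\int_{-\alpha}^{\alpha}\frac{\sin\alpha\cos t\;dt}{1-p^2-\sin^2\beta\sin^2t}
=\frac{\sin\alpha}{\sin\beta}\cdot\frac{2\theta_2}{\sqrt{1-p^2}}
=\frac{2\varphi_2}{\sin^2\beta}.
$$
For $\alpha<t<\pi-\alpha$ the sines have opposite signs. Shifting $t$ by
$\pi/2$ gives the same integral with $(\alpha,\beta)$ replaced by
$(\pi/2-\alpha,\pi/2-\beta)$. Therefore
\begin{equation}\label{Eq:D}
\widehat{D_1}=\frac1{2\pi}\Bigl(\frac{\varphi_1}{\cos^2\beta}
-\frac{\varphi_2}{\sin^2\beta}\Bigr),\qquad
\widehat{D_2}=\frac1{2\pi}\Bigl(\frac{\varphi_1}{\cos^2\alpha}
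-\frac{\varphi_2}{\sin^2\alpha}\Bigr).
\end{equation}
The second formula follows from the first by the reflection $k_2\mapsto-k_2$.

{\bf The edges.}
Let $E_1$ and $E_2$ be the squared differences of $a$ along horizontal and
vertical edges, regarded as functions of the midpoints. At every vertex $x$,
the origin included, we have $(c_1+c_2)^2=(c_3+c_4)^2$. This can be written as
$$
2(c_1^2-c_3^2)+2(c_2^2-c_4^2)=(c_1-c_2)^2-(c_3-c_4)^2=D_2(x+w_1)-D_2(x-w_1).
$$
We treat $(c_1+c_4)^2=(c_2+c_3)^2$ in the same way and pass to Fourier transforms:
\begin{align*}
2\sin(\alpha+\beta)\,\widehat{E_1}+2\sin(\alpha-\beta)\,\widehat{E_2}
&=\sin2\alpha\;\widehat{D_2},\\
2\sin(\alpha+\beta)\,\widehat{E_1}-2\sin(\alpha-\beta)\,\widehat{E_2}
&=\sin2\beta\;\widehat{D_1}.
\end{align*}
With~\eqref{Eq:D}, the solution of this system is
$$
\widehat{E_1}=\frac1{4\pi}\Bigl(\frac{\varphi_1}p-\frac{\varphi_2}q\Bigr),\qquad
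\widehat{E_2}=\frac1{4\pi}\Bigl(\frac{\varphi_1}p+\frac{\varphi_2}q\Bigr).
$$

{\bf The four transforms.}
Since $\cos(k_1/2)=p-q$ and $\cos(k_2/2)=p+q$, we have
$$
\widehat\Gamma=2(p-q)\widehat{E_1}+2(p+q)\widehat{E_2},\qquad
\widehat{\Gamma^*}=2(p+q)\widehat{E_1}+2(p-q)\widehat{E_2}.
$$
This proves the first two formulas. For any quadruple,
$$
P=\frac32\Gamma-\frac12\sum_i(c_i-c_{i+1})^2
=\frac12\sum_i(c_i+c_{i+1})^2-\frac12\Gamma .
$$
At a vertex, the $c_i-c_{i+1}$ are differences of $a$ along diagonals. At a
face, the same is true of the $c_i+c_{i+1}$. Hence
$$
\widehat P=\frac32\widehat\Gamma-\cos2\beta\,\widehat{D_1}
-\cos2\alpha\,\widehat{D_2},\qquad
\widehat{P^*}=\widehat{D_1}+\widehat{D_2}-\frac12\widehat{\Gamma^*}.
$$
By~\eqref{Eq:D}, these two expressions are equal to
$$
\frac1{2\pi}\Bigl[\varphi_1(1+\tan^2\alpha+\tan^2\beta)
\pm\varphi_2(1+\cot^2\alpha+\cot^2\beta)\Bigr]
=\frac{\chi_1\pm\chi_2}{2\pi}.
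$$
\qed

\subsection{Vertices against faces}

By~\eqref{Eq:sumP} and Proposition~\ref{Prop:fourier}, we need the mixed average
$\langle\chi_1\chi_2\rangle$. We will find two linear relations between it and
$\langle\varphi_1\varphi_2\rangle$. The first one needs no integration.

\begin{proposition}\label{Prop:duality}
We have
$\langle\chi_1\chi_2\rangle-3\langle\varphi_1\varphi_2\rangle=\pi^2/8$.
\end{proposition}

\paragraph{Proof.}
If $\sum c_i=0$, then
\begin{equation}\label{Eq:quartic}
3\Gamma^2-4P^2=4\sum_ic_i^4+4\sum_ic_i^2c_{i+1}^2 .
\end{equation}
Indeed, put $A=(c_1+c_3)^2=(c_2+c_4)^2$ and $B=c_1c_3+c_2c_4$. Then both sides
equal $12A^2-24AB+8B^2$.

The right-hand side of~\eqref{Eq:quartic} has the same finite sum over all
vertices as over all faces. This is because an edge belongs to two vertices
and to two faces, while a pair of adjacent perpendicular edges belongs to one
vertex and to one face. The only place where~\eqref{Eq:quartic} fails is the
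origin. There the left-hand side is $-3/8$ and the right-hand side is $1/8$.
Thus
$$
\sum_x\bigl(3\Gamma(x)^2-4P(x)^2\bigr)
-\sum_z\bigl(3\Gamma^*(z)^2-4P^*(z)^2\bigr)=-\frac12 .
$$
By~\eqref{Eq:parseval} and Proposition~\ref{Prop:fourier}, this difference
equals
$\bigl(12\langle\varphi_1\varphi_2\rangle-4\langle\chi_1\chi_2\rangle\bigr)/\pi^2$.
\qed

\section{The closed form}
\label{Sec:closed}

For $0<t<\pi/2$ put
$$
I(t)=\int_0^\infty\frac\theta{\sinh\theta}\,
\arctan\frac{\sin t}{\sinh\theta}\;d\theta .
$$
The integral in Theorem~\ref{Thm:main} is $I(\pi/6)$. We first reduce the
remaining averages to this number and then compute it.

\subsection{The remaining averages}

\begin{proposition}\label{Prop:averages}
We have
$$
\langle\chi_i^2\rangle=\frac{2\pi}3-\frac{\pi^2}{16},\qquad
\langle\varphi_i^2\rangle=\frac{\pi}3-\frac{\pi^2}{16},\qquad
\langle\chi_1\chi_2\rangle-\langle\varphi_1\varphi_2\rangle=\frac4\pi\,I(\pi/6).
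$$
\end{proposition}

\paragraph{Proof.}
Put $x=\sinh\theta_1$ and $y=\sinh\theta_2$. In polar coordinates,
$(\tan\alpha,\tan\beta)=(\cos\omega,\sin\omega)/x$ with $0<\omega<\pi/2$. Then
$$
2xy=\sin2\omega,\qquad
(1+\tan^2\alpha)(1+\tan^2\beta)=\frac{1+x^2+y^2}{x^2}.
$$
The map $(\alpha,\beta)\mapsto(x,y)$ is two-to-one. It takes the measure
$4\pi^{-2}d\alpha\,d\beta$ to
\begin{equation}\label{Eq:law}
\frac8{\pi^2}\;\frac{dx\,dy}{(1+x^2+y^2)\sqrt{1-4x^2y^2}},
\qquad x,y>0,\quad 2xy<1 .
\end{equation}
We will use twice the elementary integral
\begin{equation}\label{Eq:elem}
\int_0^L\frac{dy}{(A+By^2)\sqrt{1-y^2/L^2}}
=\frac{\pi L}{2\sqrt{A(A+BL^2)}},\qquad L=\frac1{2x}.
\end{equation}

Taking $A=1+x^2$ and $B=1$, we find that $\theta_1$ has the density
$4/(\pi\cosh2\theta)$ on $(0,\infty)$. By symmetry, so does $\theta_2$. Now
$$
\frac{\coth^2\theta}{\cosh2\theta}=\frac1{\sinh^2\theta}-\frac1{\cosh2\theta},
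\qquad
\frac{\tanh^2\theta}{\cosh2\theta}=\frac1{\cosh^2\theta}-\frac1{\cosh2\theta}.
$$
The integrals of $\theta^2/\sinh^2\theta$, $\theta^2/\cosh^2\theta$ and
$\theta^2/\cosh2\theta$ over $(0,\infty)$ are $\pi^2/6$, $\pi^2/12$ and
$\pi^3/64$. This proves the first two formulas.

For the third one, note that
$\chi_1\chi_2-\varphi_1\varphi_2=(1+x^2+y^2)\,g(x)\,g(y)$, where
$$
g(y)=\frac{\arsinh y}{y\sqrt{1+y^2}}=\int_0^1\frac{dw}{1+(1-w^2)y^2}.
$$
The factor $1+x^2+y^2$ cancels the one in~\eqref{Eq:law}. By~\eqref{Eq:elem}
with $A=1$ and $B=1-w^2$,
$$
\int_0^L\frac{g(y)\,dy}{\sqrt{1-y^2/L^2}}
=\frac\pi2\int_0^1\frac{L\,dw}{\sqrt{1+L^2-L^2w^2}}=\frac\pi2\arctan L .
$$
Hence
$$
\langle\chi_1\chi_2-\varphi_1\varphi_2\rangle
=\frac4\pi\int_0^\infty g(x)\arctan\frac1{2x}\;dx=\frac4\pi\,I(\pi/6).
$$
\qed

\subsection{Two trilogarithms}

Let $\Cl(t)=\sum_{j\ge1}\sin(jt)/j^2$ be the Clausen function. Put
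$$
\lambda_+=\log\Bigl(2\cos\frac t2\Bigr),\quad
\lambda_-=\log\Bigl(2\sin\frac t2\Bigr),\quad
C_+=\Cl(\pi-t),\quad C_-=\Cl(t).
$$
We use the following classical formulas (see~\cite{Lewin}):
$$
C_+'=\lambda_+,\qquad C_-'=-\lambda_-,\qquad \Cl(2t)=2(C_--C_+),
$$
$$
\Li_2(z)+\Li_2(1-z)=\frac{\pi^2}6-\log z\,\log(1-z)
\qquad(z\notin{\mathbb R}),
$$
$$
\Li_2(e^{it})=\frac{\pi^2}6-\frac{\pi|t|}2+\frac{t^2}4+i\Cl(t)
\qquad(|t|\le\pi),
$$
and $\im\Li_3(x+i0)=\frac\pi2\log^2x$ for $x>1$.

\begin{proposition}\label{Prop:trilog}
Let $U(t)=\im[\Li_3(1+e^{it})-\Li_3(1-e^{it})]$. For $0<t<\pi/2$ we have
$$
I(t)=2U(t)-(C_++C_-)\log(2\sin t)
-(\pi-t)\lambda_+^2-t\lambda_-^2-\frac{\pi t(\pi-t)}4 .
$$
\end{proposition}

\paragraph{Proof.}
As $t\to0$, we have $I(t)\to0$ and $2U(t)\to\pi\log^22$, so both sides tend
to~$0$. It remains to compare the derivatives.

Differentiate under the integral sign and use the expansion
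$$
\frac{\sin2t}{\cosh2\theta-\cos2t}=2\sum_{j\ge1}e^{-2j\theta}\sin2jt .
$$
This gives
$$
I'(t)=\int_0^\infty\frac{\theta\cos t\;d\theta}{\sinh^2\theta+\sin^2t}
=\frac{\Cl(2t)}{2\sin t}=(C_--C_+)(\lambda_-'-\lambda_+').
$$

The logarithmic derivative of $1\pm e^{it}$ is $\lambda_\pm'+i/2$. The formulas
for the dilogarithm give
\begin{align*}
\Li_2(1+e^{it})&=\frac{(\pi-t)^2}4+i\bigl[(\pi-t)\lambda_++C_+\bigr],\\
\Li_2(1-e^{it})&=\frac{t^2}4-i\bigl[t\lambda_-+C_-\bigr].
\end{align*}
Therefore
$$
U'(t)=\bigl[(\pi-t)\lambda_++C_+\bigr]\lambda_+'
+\bigl[t\lambda_-+C_-\bigr]\lambda_-'+\frac{\pi(\pi-2t)}8 .
$$
Since $\log(2\sin t)=\lambda_++\lambda_-$, the derivative of the right-hand
side of the proposition reduces to
$$
2C_+\lambda_+'+2C_-\lambda_-'-(C_++C_-)(\lambda_+'+\lambda_-')
=(C_--C_+)(\lambda_-'-\lambda_+').
$$
\qed

\bigskip

At $t=\pi/6$ we have $\log(2\sin t)=0$ and
$\lambda_\pm=\pm\frac12\log(2+\sqrt3)$, so the Clausen functions disappear.

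\begin{corollary}\label{Cor:I}
We have
$$
I(\pi/6)=2U(\pi/6)-\frac\pi4\log^2(2+\sqrt3)-\frac{5\pi^3}{144}.
$$
\end{corollary}

\subsection{Proof of Theorem~\ref{Thm:main}}

The limit exists by Theorem~\ref{Thm:sum}. Solving the two linear relations of
Propositions~\ref{Prop:duality} and~\ref{Prop:averages}, we find
\begin{equation}\label{Eq:mixed}
\langle\chi_1\chi_2\rangle=\frac6\pi\,I(\pi/6)-\frac{\pi^2}{16},\qquad
\langle\varphi_1\varphi_2\rangle=\frac2\pi\,I(\pi/6)-\frac{\pi^2}{16}.
\end{equation}
By~\eqref{Eq:sumP}, \eqref{Eq:parseval} and Proposition~\ref{Prop:fourier},
$$
\sigma^2=\frac{\langle(\chi_1+\chi_2)^2\rangle}{4\pi^2}
=\frac{\langle\chi_1^2\rangle+\langle\chi_1\chi_2\rangle}{2\pi^2}
=\frac1{3\pi}-\frac1{16}+\frac3{\pi^3}\,I(\pi/6).
$$
This is the first expression of the theorem. Corollary~\ref{Cor:I} turns it
into the second one, since $1/16+5/48=1/6$. \qed

\subsection{Spanning forests and the sigma model}

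Equation~\eqref{Eq:kappa} can also be read as a statement about forests on the
$m\times m$ grid. Coefficient by coefficient up to order $t^2$, we have
$$
\frac1{m^2}\log\sum_{k\ge0}\frac{F_{k+1}}{F_1}\,t^k\ \longrightarrow\
\frac t8+\Bigl(\sigma^2-\frac18\Bigr)\frac{t^2}2+\cdots .
$$
Caracciolo, Jacobsen, Saleur, Sokal and Sportiello~\cite{CJSSS} identified the
perturbation series of spanning forests with that of the lattice $O(N)$ sigma
model at $N=-1$. In that language, the vanishing divergence in
Proposition~\ref{Prop:flow} is a Ward identity, and its use to reduce a matrix
to a scalar is the familiar treatment of the vacuum polarization. Our proofs
do not rely on this correspondence.

At the corresponding order, the expansion of the sigma model contains a
three-loop lattice integral, usually denoted by $K$ and quoted numerically as
$0.0958876$, see for instance~\cite{ABC}. In our notation it is the sum of the
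$\Gamma(x)^2$. We do not know of an earlier closed form for it.

\begin{corollary}
We have
$$
\sum_{x\in\Z^2}\Gamma(x)^2=\frac2{3\pi}-\frac14+\frac4{\pi^3}\,I(\pi/6)
\approx0.09588764425 .
$$
\end{corollary}

\paragraph{Proof.}
By~\eqref{Eq:parseval} and Proposition~\ref{Prop:fourier}, the sum equals
$2(\langle\varphi_1^2\rangle+\langle\varphi_1\varphi_2\rangle)/\pi^2$. Now apply
Proposition~\ref{Prop:averages} and~\eqref{Eq:mixed}. \qed

\end{document}
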